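\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bh}{\mathbf h}
\newcommand{\bs}{\mathbf s}
\DeclareMathOperator{\sw}{sw}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Weierstrass Semigroups beyond Kummer Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Weierstrass semigroup and the pure gaps at any number of totally ramified places of a cyclic extension of $K(x)$, with no restriction on the degree or on the characteristic. As for Kummer extensions, the answer depends only on the ramification. We then prove that, in degree at least three, this property fails for every other monodromy group and every other ramification index: there are arbitrarily many extensions with isomorphic completions at their ramified places and pairwise distinct Weierstrass semigroups. We also obtain formulas for curves $A(y)=f(x)$ where $A$ has at most two branch points, and for cyclotomic function fields of prime-power modulus.
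\end{abstract}

\maketitle

\section{Introduction}

An algebraic geometric code is obtained by evaluating the functions of a Riemann-Roch space $\cL(D)$ at rational places of a function field over $\fq$. Goppa's bound for the minimum distance of the dual code can often be improved once the Weierstrass semigroup at the support of $D$ is known. Garcia, Kim and Lax~\cite{GKL} did this with gaps at one place, Homma and Kim~\cite{HK} with pure gaps at two places, and Carvalho and Torres~\cite{CT} with pure gaps at several places. One therefore wants classes of function fields, as large as possible, in which these semigroups are given by a formula.

Castellanos, Masuda and Quoos~\cite{CMQ} found such a formula at one and two totally ramified places of the Kummer extension $y^m=f(x)^\lambda$, where $f$ is separable of degree $r$, $\gcd(m,r\lambda)=1$, and the characteristic $p$ does not divide $m$. Their answer depends only on $m$ and $r$. Yang and Hu~\cite{YH} extended it to several places, and arbitrary multiplicities were treated in~\cite{CMeQ,CMS,ZZ1}. Less is known when $p\mid m$. Karanikolopoulos and Kontogeorgis~\cite{KK} described the gaps at a single totally ramified place of a cyclic extension, building on work of Madden~\cite{Mad} and of Valentini and Madan~\cite{VM}. Very recently, Zhang and Zhao~\cite{ZZ2} and Mendoza~\cite{Men} handled several places of the linearized function fields $A(y)=f(x)$, where $A$ is an additive polynomial. In all these cases the semigroups are read off from the ramification.

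In this paper we determine how far the theorem of~\cite{CMQ} extends among all separable extensions $F/K(x)$, Galois or not, and all places $P$ of $F$. Fix a degree $m\ge 3$, a monodromy group $G\subseteq S_m$ and a ramification index $e$ that occurs for $G$. We prove that
\begin{center}
\emph{the ramification always determines $H(P)$ if and only if $G$ is cyclic and $e=m$.}
\end{center}
Both directions hold in a strong form. For a cyclic extension of any degree, Proposition~\ref{formulas} and Theorem~\ref{cyclic} give the Riemann-Roch spaces, the Weierstrass semigroup, its minimal generators and the pure gaps at any number of totally ramified places. The new case here is that of several places with $p\mid m$ and $m\ne p$. For any other $(G,e)$, Theorem~\ref{converse} gives arbitrarily many distinct semigroups even when the completions at all ramified places are fixed up to isomorphism. This holds in every characteristic. In characteristic zero it says that totally ramified places of Kummer extensions are the only case in which a general formula of this kind exists.

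Special families with non-cyclic group may still admit a formula, and we exhibit two. The first consists of curves $A(y)=f(x)$ where the rational function $A$ is branched only over $0$ and $\infty$. It contains both the Kummer extensions and the linearized function fields. The second consists of the cyclotomic function fields of prime-power modulus, whose gaps are described by sums of $q$-adic digits.

Section 2 fixes the notation and introduces orthogonal bases. Section 3 treats cyclic extensions, Section 4 proves the converse, and Section 5 is devoted to the two non-cyclic families.

\section{Preliminary results}

Let $K$ be an algebraically closed field of characteristic $p\ge0$. When $p=0$, all positive integers count as prime to $p$ and $p$-groups are trivial. Dimensions of Riemann-Roch spaces do not change under constant field extensions, so our formulas for them apply over $\fq$ as well. Throughout, $F/K(x)$ is a separable extension of degree $m\ge2$.

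Let $P_1,\dots,P_s$ be distinct places of $F$. For $\ba\in\Z^s$ put $D_\ba=\sum a_kP_k$. The Weierstrass semigroup $H(P_1,\dots,P_s)$ is the set of $\ba\in\N_0^s$ such that $D_\ba$ is the pole divisor of a function. As $K$ is infinite, this is equivalent to $\ell(D_\ba)>\ell(D_\ba-P_k)$ for all $k$. We call $\ba$ a pure gap if $\ell(D_\ba)=\ell(D_\ba-P_k)$ for all $k$, and we write $G(P)=\N_0\setminus H(P)$.

For $s\ge2$, let $\Gamma(P_1,\dots,P_s)$ be the set of $\ba\in\N^s$ that, for some $k$, are minimal elements of $\{\bb\in H(P_1,\dots,P_s)\mid b_k=a_k\}$ in the componentwise order. These sets, taken for all subsets of the places, together with the $H(P_k)$, generate the semigroup under least upper bounds~\cite{Mat}. For $s=2$ we get the set $\Gamma(P_1,P_2)$ used in~\cite{CMQ}.

For a place $Q$ of $K(x)$ and $z\in F$, define
$$w_Q(z)=\min_{P|Q}\frac{v_P(z)}{e(P|Q)}.$$
This number does not change when $F$ is enlarged. We say that a basis $z_1,\dots,z_m$ of $F/K(x)$ is \emph{orthogonal} if
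$$w_Q\Big(\sum_i c_iz_i\Big)=\min_i\,\big(v_Q(c_i)+w_Q(z_i)\big)$$
for \emph{every} place $Q$ and all $c_i\in K(x)$. This is the property of the basis $1,y,\dots,y^{m-1}$ of a Kummer extension that underlies Maharaj's decomposition of Riemann-Roch spaces~\cite{Mah}.

We will use two facts about a cyclic extension $E_n/K(x)$ of degree $p^n$. Let $E_k$ be its subfield of degree $p^k$. For a place $Q$, let $e_k$ be its ramification index in $E_k$, and let $u_k=u_k(Q)$ and $b_k$ be the largest upper and lower ramification breaks of $E_k/K(x)$ at $Q$. Both are taken to be $0$ if $e_k=1$. Thus $b_k$ is also the break of $E_k/E_{k-1}$ above $Q$. Then
\begin{equation}\label{breaks}
b_k-b_{k-1}=e_{k-1}(u_k-u_{k-1})\qquad\text{and}\qquad u_k\ge pu_{k-1}.
\end{equation}
The equality is the conversion between the two numberings~\cite[Ch.~IV]{Ser}. The inequality follows from Schmid's formula~\cite{Sch} $u_k=\max_{j\le k}p^{k-j}r_j$, where $r_j$ is the pole order at $Q$ of the $j$-th entry of a defining Witt vector that is reduced at $Q$.

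\section{The Weierstrass Semigroup $H(P_1,\dots,P_s)$ in Cyclic Extensions}

In this section we show that an orthogonal basis determines the semigroups at totally ramified places, and that every cyclic extension has such a basis.

Let $z_1,\dots,z_m$ be an orthogonal basis, and let $P_1,\dots,P_s$ be totally ramified places lying over $Q_1,\dots,Q_s$. With braces denoting the fractional part, put
$$d_i=-\sum_Q\lfloor w_Q(z_i)\rfloor,\qquad \rho_{ik}=m\{w_{Q_k}(z_i)\},\qquad
\Delta_i(\ba)=\sum_{k=1}^s\left\lfloor\frac{a_k+\rho_{ik}}{m}\right\rfloor-d_i .$$
The function $w_{Q_k}=v_{P_k}/m$ takes every value in $\frac1m\Z$, so $\rho_{1k},\dots,\rho_{mk}$ is a permutation of $0,\dots,m-1$. Given $\ba$, let $i(k)$ be the index $i$ with $a_k+\rho_{ik}\equiv0\pmod m$.

\begin{proposition}\label{formulas}
With this notation, the following statements hold.
\begin{enumerate}
\item $\ell(D_\ba)=\sum_{i=1}^m\max\{0,\Delta_i(\ba)+1\}$ for every $\ba\in\Z^s$.
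\item A vector $\ba\in\N_0^s$ lies in $H(P_1,\dots,P_s)$ if and only if $\Delta_{i(k)}(\ba)\ge0$ for all $k$. It is a pure gap if and only if $\Delta_{i(k)}(\ba)<0$ for all $k$.
\item $G(P_k)=\{mj-\rho_{ik}\mid 1\le i\le m,\ 1\le j<d_i\}$.
\item For $s\ge2$, the set $\Gamma(P_1,\dots,P_s)$ equals
$$\{(mj_1-\rho_{i1},\dots,mj_s-\rho_{is})\mid 1\le i\le m,\ j_1,\dots,j_s\ge1,\ j_1+\dots+j_s=d_i\}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\delta_{Q_k}=a_k/m$, and $\delta_Q=0$ at the other places. A function $z$ lies in $\cL(D_\ba)$ if and only if $w_Q(z)\ge-\delta_Q$ for all $Q$. By orthogonality,
$$\cL(D_\ba)=\bigoplus_{i=1}^m\cL(A_i)\,z_i\qquad\text{where}\qquad A_i=\sum_Q\lfloor w_Q(z_i)+\delta_Q\rfloor\,Q .$$
The divisor $A_i$ of $K(x)$ has degree $\Delta_i(\ba)$, which gives (1). Lowering $a_k$ by one lowers $\Delta_{i(k)}$ by one and leaves the other $\Delta_i$ unchanged. This gives (2), and (3) is the case of a single place.

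Let $\ba$ belong to the set displayed in (4). Then $i(k)=i$ for all $k$ and $\Delta_i(\ba)=0$, so $\ba$ is in the semigroup. If $\bb\le\ba$, $\bb\ne\ba$ and $b_k=a_k$, then $\Delta_i(\bb)<0$, so $\bb$ is not. Hence $\ba\in\Gamma(P_1,\dots,P_s)$.

For the converse, observe that whenever $j_1+\dots+j_s\ge d_i$, there is $c\in K(x)$ such that $cz_i$ has valuation $\rho_{il}-mj_l$ at each $P_l$ and no other poles. So the vector $\bb$ with $b_l=\max\{0,mj_l-\rho_{il}\}$ lies in the semigroup. Now let $\ba\in\N^s$ be minimal for the index $k$, and apply this with $i=i(k)$ and $j_l=\lfloor(a_l+\rho_{il})/m\rfloor$. We have $\bb\le\ba$ and $b_k=a_k$, so $\bb=\ba$ and all $j_l\ge1$. If $\sum j_l>d_i$, lowering one $j_l$ with $l\neq k$ would contradict minimality.
\end{proof}

\begin{theorem}\label{cyclic}
Let $F/K(x)$ be a cyclic extension of degree $m=m_0p^n$, with $m_0$ prime to $p$. Write its subfield of degree $m_0$ as $K(x,y)$ with $y^{m_0}=f(x)$, and let $u_k(Q)$ be the largest upper break at $Q$ of its subfield of degree $p^k$. Put
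$$\beta_k(Q)=\sum_{j=1}^k\frac{u_j(Q)-u_{j-1}(Q)}{p^{\,k-j+1}} .$$
Then $F/K(x)$ has an orthogonal basis $\{y^ty_1^{i_1}\cdots y_n^{i_n}\mid 0\le t<m_0,\ 0\le i_k<p\}$ with
$$w_Q(y^ty_1^{i_1}\cdots y_n^{i_n})=\frac{t\,v_Q(f)}{m_0}-\sum_{k=1}^n i_k\beta_k(Q)\qquad\text{for every }Q.$$
Hence Proposition~\ref{formulas}, with these values, applies to any set of totally ramified places.
\end{theorem}

The generators $y_k$ are those of a standard form in the sense of Madden~\cite{Mad}. We construct them in the course of the proof.

\begin{proof}
Fix $Q$ and put $\sigma_k=(p-1)(\beta_1+\dots+\beta_k)$. We have $p\beta_k=\beta_{k-1}+u_k-u_{k-1}$. Hence $u_k=\beta_k+\sigma_k$, and $\beta_k=b_k/e_k$ by~\eqref{breaks}. We claim that
\begin{equation}\label{growth}
\beta_k\ge\sigma_{k-1}.
\end{equation}
This is clear for $k=1$. If it holds for $k$, then $p\beta_k\ge\sigma_k$, and~\eqref{breaks} gives
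$$p\beta_{k+1}\ge\beta_k+(p-1)u_k=p\beta_k+(p-1)\sigma_k\ge p\sigma_k .$$

We now prove the theorem for the subfield $E_k$ of degree $p^k$, by induction on $k$. Let $\{z_i\}$ be the basis of $E_{k-1}$. By~\eqref{growth}, $w_Q(z_i)\ge-\beta_k(Q)$ for all $Q$. Let $\eta$ be an Artin-Schreier generator of $E_k/E_{k-1}$. By~\cite[Lemma 3.7.7 and Proposition 3.7.8]{Sti} and weak approximation, for each $Q$ there is $c_Q\in E_{k-1}$ with the following property. At every place $P$ of $E_k$ over $Q$, the function $\eta-c_Q$ is regular if $b_k=0$, and has valuation $-b_k$, prime to $p$, if $b_k>0$. We may take $c_Q=0$ for almost all $Q$.

Write $c_Q=\sum c_{Q,i}z_i$. By partial fractions there are $c_i\in K(x)$ such that $c_i-c_{Q,i}$ is regular at $Q$ for every $Q$. Put $c=\sum c_iz_i$ and $y_k=\eta-c$. Then $w_Q(c-c_Q)\ge-\beta_k(Q)$, that is, $v_P(c-c_Q)\ge-b_k$.

Let $R$ be a place of $E_{k-1}$ over $Q$, and let $h=\sum_{j<p}h_jy_k^j$ with $h_j\in E_{k-1}$. If $b_k>0$, there is one place $P$ over $R$, and $v_P(c-c_Q)$ is divisible by $p$. So $v_P(y_k)=-b_k$, and the terms of $h$ have distinct valuations modulo $p$. If $b_k=0$, then $y_k$ is regular at the $p$ places over $R$ and takes distinct values there. In both cases,
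$$\min_{P|R}\frac{v_P(h)}{e(P|Q)}=\min_j\left(\frac{v_R(h_j)}{e(R|Q)}-j\beta_k(Q)\right).$$
Taking the minimum over $R$ completes the induction.

Finally, $F=E_n(y)$. If $h=\sum_{t<m_0}h_ty^t$ with $h_t\in E_n$, then each $h_ty^t$ is a $K$-linear combination of the conjugates of $h$ over $E_n$. Since $w_Q$ is invariant under conjugation,
\[w_Q(h)=\min_t w_Q(h_ty^t)=\min_t\big(w_Q(h_t)+t\,v_Q(f)/m_0\big).\qedhere\]
\end{proof}

\begin{example}
The fields of~\cite{CMQ} can be written as $y^m=f(x)$ with $f$ separable of degree $r$ and $\gcd(m,r)=1$. The element $y^t$ has $d_t=\lceil rt/m\rceil$, with $\rho=t$ at a zero $P$ of $y$ and $\rho=md_t-rt$ at $P_\infty$. We get $H(P_\infty)=\langle m,r\rangle$ and
$$\Gamma(P_\infty,P)=\{(rt-mj,\,mj-t)\mid 0<t<m,\ 1\le j<rt/m\},$$
whose second coordinates form $G(P)$. These are Theorems 3.2 and 4.3 of~\cite{CMQ}.
\end{example}

\begin{example}
Let $p=2$ and let $f\in K(x)$ have exactly $r\ge2$ poles, all simple. The Witt vector $(f,0)$ defines the cyclic quartic extension $y_1^2+y_1=f$, $y_2^2+y_2=fy_1$. At each pole $(u_1,u_2)=(1,2)$ and $(\beta_1,\beta_2)=(1/2,3/4)$. The pairs $(d_i,\rho_{ik})$ are $(0,0)$, $(r,2)$, $(r,1)$ and $(2r,3)$. Thus $H(P_k)=\langle4,4r-2,4r-1\rangle$, and $(4j_1-3,\dots,4j_s-3)\in\N^s$ is a pure gap if and only if $j_1+\dots+j_s<2r$.
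\end{example}

\section{The Weierstrass Semigroup $H(P)$ in Arbitrary Extensions}

Let $L$ be the Galois closure of $F/K(x)$. The monodromy group is $G=\mathrm{Gal}(L/K(x))$, viewed as a transitive subgroup of $S_m$ such that $F$ is the fixed field of the stabilizer of $1$. We fix $G$. By a \emph{pair} $(F,P)$ we mean an extension whose monodromy group is identified with $G$, together with a place $P$ of $F$.

For a place $Q$ of $K(x)$, let $B_Q$ be the product of the completed local rings of $L$ above $Q$. It is a $K$-algebra with an action of $G$. The \emph{local data} of $(F,P)$ are the list of the isomorphism classes of the $B_Q$, where $Q$ is ramified or lies below $P$. In the latter case we also record which factors of $B_Q$ lie over $P$. The local data determine the genus, all ramification groups and all conductors.

If $G$ is cyclic, they determine the numbers $u_k(Q)$, and also $v_Q(f)$ modulo $m_0$ once the character by which $G$ acts on $y$ is fixed. Since $\sum_Q v_Q(f)=0$, Theorem~\ref{cyclic} shows that they determine $H(P)$ when $P$ is totally ramified. They also do so when $m=2$ and $P$ is unramified, since then the gaps are $1,2,\dots$ up to the genus. There is no other case.

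\begin{theorem}\label{converse}
Let $F/K(x)$ be a separable extension of degree $m\ge3$ with monodromy group $G$, and let $P$ be a place of $F$ with ramification index $e$. Suppose that $G$ is not cyclic or that $e<m$. Then there are arbitrarily large finite sets of pairs with monodromy group $G$ and ramification index $e$ whose members have the same local data and pairwise distinct Weierstrass semigroups.
\end{theorem}

We may assume that $P$ lies over the pole $Q_\infty$ of $x$ and that the zero of $x$ is unramified. The other places of $K(x)$ will be called finite. Let $V(n)$ be the $K(x)$-span of $\cL(nP)$ in $F$. The direct image of $\cO(nP)$ on $\bP^1$ is a vector bundle with generic fiber $F$. It is a direct sum of line bundles, and $V(n)$ is the generic fiber of the sum of those of non-negative degree.

We call a $K(x)$-subspace of $F$ \emph{flat} if it is stable under all Hasse derivatives $D_x^{(i)}$. The proof has two parts. We first find local data that force some $V(n)$ not to be flat. We then show that a non-flat $V(n)$ lets us change the semigroup, after a base change, without changing the local data. The second part adapts an idea from the theory of isomonodromic deformations~\cite{BHH,LL} to arbitrary characteristic and wild ramification.

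We begin with two standard constructions. The second is formal patching; see~\cite{HS}.

\begin{lemma}\label{special}
Let $K'\supseteq K$ be algebraically closed. If the local data of a pair over $K'$ come from data over $K$ by extension of constants, then there is a pair over $K$ with these local data and the same Weierstrass semigroup.
\end{lemma}

\begin{proof}
Each datum is induced from a faithful action of an inertia group $I$ on $K[[\pi]]$. For large $k$, any action that agrees with this one modulo $\pi^k$ is isomorphic to it. Indeed, in terms of the norms $\prod_{g\in I}g\pi$, the two minimal polynomials of $\pi$ are close. Krasner's lemma gives an isomorphism close to the identity, which therefore respects the action of each $g$.

Over $K'$, choose for each datum a function on the Galois closure that is a prime element on which $I$ acts as prescribed modulo the $k$-th power. The cover, its listed places and these functions are defined over a finitely generated $K$-algebra. Over the closed points of a dense open subset of its spectrum, the fibers are smooth connected $G$-covers with no further branch points, with the same congruences and with the same numbers $\ell(nP)$.
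\end{proof}

\begin{lemma}\label{patch}
Let $(F,P)$ be a pair, and let $L'/K(x)$ be Galois with group $Z\subseteq G$. There is a pair whose local data are those of $(F,P)$ together with the data at the ramified places of $L'$, induced from $Z$ to $G$.
\end{lemma}

\begin{proof}
Let $X_1\to\bP^1$ be the cover given by $L$, and $X_2\to\bP^1$ the possibly disconnected $G$-cover induced from $L'$. Choose coordinates $x_1,x_2$ on the two lines whose origins are neither ramified nor below $P$. The closure of $x_1x_2=t$ in $\bP^1\times\bP^1$ over $K[[t]]$ has generic fiber $\bP^1$, and its special fiber consists of the two lines joined at their origins. Identifying the fibers of $X_1$ and $X_2$ over the origins equivariantly gives a connected reduced $G$-cover of the special fiber.

Deform this cover trivially over each line minus the node, and by the unique lifting over the open set where it is \'etale. These deformations glue, and Grothendieck's existence theorem makes the result algebraic. The geometric generic fiber is connected by semicontinuity of $h^0(\cO)$, and it has the required local data. Now apply Lemma~\ref{special}.
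\end{proof}

Let $M=K^m$ be the permutation module of $G$. For $h\in F$, let $\bh\in L^m$ be the vector whose entry of index $g(1)$ is $g(h)$. This identifies $F$ with $(L\otimes M)^G$. For each $Q$ choose a place $R$ of $L$ above it, with inertia group $I$ and completed local ring $\cO$. Let $v$ be the valuation at $R$ that extends $v_Q$, and put $\tau_Q=d(R|Q)/|I|$, where $d(R|Q)$ is the different exponent. The product of the completed local rings of $F$ above $Q$ is $(\cO\otimes M)^I$.

For $I$-submodules $U'\subset U$ of $M$, where $U'$ is the kernel of a non-zero linear form $\lambda$ on $U$, define
$$\epsilon_Q(U,U')=\min\{v(\lambda(\bs))\mid \bs\in(\cO\otimes U)^I\}\in\tfrac1{|G|}\Z .$$

\begin{lemma}\label{cost}
The number $\epsilon=\epsilon_Q(U,U')$ has the following properties.
\begin{enumerate}
\item $0\le\epsilon\le\tau_Q$.
\item $\epsilon=0$ if and only if $U^I\not\subseteq U'$.
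\item If $I$ is a $p$-group, then $\epsilon\in\Z$.
\item Suppose that $I=\langle g\rangle$ is a $p$-group whose quotient of order $p$ has break $1$. If $(g-1)^2u=0$ for some $u\in U\setminus U'$, then $\epsilon\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $u\in U\setminus U'$, a basis $\{a_k\}$ of $\cO$ over $\cO^I$, and its dual basis $\{a_k^*\}$ for the trace. The vectors $\bs_k=\sum_{g\in I}g(a_k)\otimes gu$ are invariant, and $u=\sum a_k^*\bs_k$. Since $v(a_k^*)\ge-\tau_Q$, some $\lambda(\bs_k)$ has valuation at most $\tau_Q$.

(2) A vector of $U^I$ lies in $(\cO\otimes U)^I$, and the reduction of any $\bs$ modulo $R$ lies in $U^I$.

(3) The group $I$ acts trivially on $U/U'$, so $\lambda(\bs)\in\cO^I$.

(4) There is $\eta$ in the completion with $g\eta=\eta+1$ and $v(\eta)=-1/p$. If $z$ is a prime element for $Q$, then $\bs=z\otimes u-z\eta\otimes(g-1)u$ is invariant and $\lambda(\bs)=z\lambda(u)$.
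\end{proof}

By a \emph{flag} we mean a chain $0=U_0\subset U_1\subset\dots\subset U_m=M$ of $G$-submodules with $\dim U_i=i$. There may be none. Given a flag, write $\epsilon_i(Q)=\epsilon_Q(U_i,U_{i-1})$. For a fixed flag, this depends only on $B_Q$.

\begin{lemma}\label{tails}
In the situation of Theorem~\ref{converse}, suppose that $e\ge m-1$. There is a finite list $\cT$ of local data, which can be added to any pair by Lemma~\ref{patch}, such that for no flag are the numbers $c_i=\sum_{Q\in\cT}\epsilon_i(Q)$ non-decreasing in $i$.
\end{lemma}

\begin{proof}
For $1\ne g\in G$ of order prime to $p$, we use the $\langle g\rangle$-extension obtained by extracting a root of $x$. For $g$ of $p$-power order, we use the one given by the Witt vector $(x,0,\dots,0)$. In both cases every ramified place has inertia group $\langle g\rangle$. In the second case there is just one, and the first break is $1$.

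Suppose first that $M^g$ is not a $G$-submodule for one such $g$. Let $\cT$ come from this $g$. By Lemma~\ref{cost}(2), $c_i=0$ exactly when $U_i^g\ne U_{i-1}^g$, and this happens for $k=\dim M^g$ indices. If the $c_i$ were non-decreasing, these would be the first $k$ indices. Then $M^g=U_k$, a contradiction.

Now suppose that all these $M^g$ are submodules. An element of prime order fixing a basis vector would then fix all of $M$. So $G$ acts regularly, $e$ divides $m$, and $e=m$. Thus $G$ is not cyclic, and it is an inertia group: $G=S\rtimes C$ with $S$ a $p$-group and $C$ cyclic of order prime to $p$. As $M^C$ is a submodule, the conjugates of $C$ have the same orbits as $C$, and so $C$ is normal. Therefore $G=S\times C$ and $S$ is not cyclic.

Choose a non-cyclic subgroup $Z=\langle g_1,g_2\rangle$ of $S$ and put $g_3=g_1g_2$. Let $\cT$ come from $g_1,g_2,g_3$. Given a flag, let $k$ be the largest index with $U_k\subseteq M^Z$. If the term of $c_{k+1}$ belonging to $g_j$ vanishes, then $g_j$ acts trivially on $U_{k+1}$. Any two of the $g_j$ generate $Z$, so this happens for at most one $j$. By Lemma~\ref{cost}(3), $c_{k+1}\ge2$.

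The additive homomorphisms $\phi\colon Z\to K$ form a plane with coordinates $\phi(g_1)$ and $\phi(g_2)$. Let $\mathbf e$ be a standard basis vector of $M$, and let $\Pi$ be the plane of vectors $u_\phi=\sum_{z\in Z}\phi(z)\,z\mathbf e$. For $g\in Z$,
$$(g-1)u_\phi=-\phi(g)\sum_{z\in Z}z\mathbf e .$$
Hence $(g-1)^2\Pi=0$, and the $\Pi\cap M^{g_j}$ are three distinct lines. Let $i$ be the least index with $\Pi\subseteq U_i$, so that $i\ge k+1$. At least two of the three lines are not contained in $U_{i-1}$. By Lemma~\ref{cost}(2) and (4), $c_i\le1<c_{k+1}$.
\end{proof}

If $e\le m-2$, let $\cT$ be empty. We call local data with group $G$ and index $e$ \emph{admissible} if
\begin{itemize}
\item[(a)] some finite place has a Sylow $p$-subgroup of $G$ as an inertia group, and
\item[(b)] for some $r\ge1$, the finite ramified places include $r$ disjoint copies of $\cT$, and the sum of $\tau_Q$ over all other places, $Q_\infty$ included, is at most $r/|G|$.
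\end{itemize}
Every $p$-group is the group of a Galois extension of $K(x)$ ramified at only one place~\cite{Ser2}. That place is totally ramified, since a proper subgroup of a $p$-group lies in a proper normal subgroup. So Lemma~\ref{patch} produces pairs with admissible data.

\begin{proposition}\label{nonflat}
If the local data of $(F,P)$ are admissible, then some $V(n)$ is not flat.
\end{proposition}

\begin{proof}
The dimension of $V(n)$ grows by at most one at each step. The union of the $V(n)$ is a $K(x)$-subalgebra of $F$, hence a field, and it contains all $\cL(nP)$, hence equals $F$. So the distinct spaces $V(n)$ form a chain $K(x)=V_1\subset\dots\subset V_m=F$. Put $V_0=0$, and let $n_i$ be the least $n\ge 0$ with $V(n)=V_i$.

Suppose that all $V_i$ are flat. The $L$-span of $\{\bh\mid h\in V_i\}$ has dimension $i$ and is stable under all $D_x^{(k)}$. For $k\geq1$, applying $D_x^{(k)}$ to a vector of its reduced echelon basis gives a vector of the span with zero pivot entries, which must be zero. So this basis has entries in $K$, and the span is $L\otimes U_i$ for a $G$-submodule $U_i$. We obtain a flag with $U_1=M^G$.

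Let $\lambda_i$ be a linear form on $U_i$ with kernel $U_{i-1}$. For $h\in V_i\setminus V_{i-1}$, the group $G$ acts on the non-zero function $\lambda_i(\bh)$ through a character. Its $|G|$-th power lies in $K(x)$, and so
\begin{equation}\label{product}
\sum_Q v(\lambda_i(\bh))=0.
\end{equation}
The place $P$ corresponds to an orbit $\Omega\subseteq\{1,\dots,m\}$, of size $e$, of the inertia group at $Q_\infty$. If $h\in\cL(nP)$, the entries of $\bh$ have $v\ge-n/e$ there, and those with index outside $\Omega$ have $v\ge0$. Let $M_\Omega$ be the space of vectors of $M$ supported on $\Omega$. We claim that
\begin{equation}\label{support}
U_i\cap M_\Omega\not\subseteq U_{i-1}\qquad\text{for } 2\le i\le m.
\end{equation}
Otherwise $\lambda_i$ is a combination of coordinates outside $\Omega$. For $h\in\cL(n_iP)\setminus V_{i-1}$, the function $\lambda_i(\bh)$ then has no poles, so it is a non-zero constant. Thus $G$ acts trivially on $U_i/U_{i-1}$. Evaluating $\bh$ at the place given by (a) yields a vector $u\in U_i\setminus U_{i-1}$ fixed by a Sylow $p$-subgroup $S$. Then $\sum_{g\in G/S}gu$ lies in $M^G=U_1$ but not in $U_{i-1}$, which is absurd.

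By~\eqref{support} we have $e\ge m-1$, so $\cT$ is the list of Lemma~\ref{tails}. Let $C_i$ be the sum of $\epsilon_i(Q)$ over the finite places. Applying~\eqref{product} to $h\in\cL(n_iP)\setminus V_{i-1}$ gives
$$C_i\le n_i/e .$$
For $i<m$, let $\cE$ be the direct image of $\cO(n_iP)$, and let $\mathcal N$ be the quotient of its subbundles with generic fibers $V_{i+1}$ and $V_i$. It is a line subbundle of a sum of line bundles of negative degree, so $\deg\mathcal N\le-1$.

An element $h\in V_{i+1}\setminus V_i$ gives a rational section of $\mathcal N$. Its order at a finite place $Q$ is $v(\lambda_{i+1}(\bh))-\epsilon_{i+1}(Q)$. At $Q_\infty$, by~\eqref{support} and Lemma~\ref{cost}(1), there is $\bs\in(\cO\otimes(U_{i+1}\cap M_\Omega))^I$ with $v(\lambda_{i+1}(\bs))\le\tau_{Q_\infty}$. The vector $x^{\lfloor n_i/e\rfloor}\bs$ lies in the completed stalk of $\cE$. So the order of $h$ at $Q_\infty$ is at least $v(\lambda_{i+1}(\bh))+\lfloor n_i/e\rfloor-\tau_{Q_\infty}$. Adding the orders and using~\eqref{product}, we get
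$$-1\ge\lfloor n_i/e\rfloor-\tau_{Q_\infty}-C_{i+1}.$$
Hence $C_i<C_{i+1}+\tau_{Q_\infty}$. By (b) and Lemma~\ref{cost}(1), this implies $rc_i<rc_{i+1}+r/|G|$. The $c_i$ lie in $\frac1{|G|}\Z$, so they are non-decreasing, contrary to Lemma~\ref{tails}.
\end{proof}

We turn to the second part. Let $N$ be prime to $p$ and to $|G|$, and put $x_N=x^{1/N}$ and $F_N=F(x_N)$. The extension $F_N/K(x_N)$ has monodromy group $G$. Every place of $F$ over $Q_\infty$ is totally ramified in $F_N$, and the place $P_N$ above $P$ has index $e$ over $K(x_N)$.

\begin{lemma}\label{base}
The pair $(F_N,P_N)$ has the following properties.
\begin{enumerate}
\item Its local data depend only on $N$ and on those of $(F,P)$, and they are admissible if the latter are.
\item If $0\le\nu<N/m$, then $\cL(nNP_N+\nu(x_N)_\infty)\subseteq\bigoplus_{t=0}^{N-1}x_N^t\,\cL(nP)$.
\item $nN\in H(P_N)$ if and only if $n\in H(P)$.
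\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each finite ramified place is replaced by $N$ copies of itself. At $Q_\infty$ we pass to the unique extension of degree $N$ of $K((1/x))$. This keeps $I$ and, by transitivity of the different, multiplies $d(R|Q_\infty)-|I|+1$ by $N$. So $\tau_{Q_\infty}$ grows at most by a factor $N$, and (b) holds with $rN$ in place of $r$.

(2) The divisor is invariant under $\mathrm{Gal}(F_N/F)$. So if $h=\sum_{t<N} x_N^th_t$, with $h_t\in F$, lies in its Riemann-Roch space, then so does each term. As $t<N$, the function $h_t$ has no poles over finite places. At a place $P'$ over $Q_\infty$ we get $v_{P'}(h_t)\ge-v_{P'}(nP)-\nu m/N$. Since $\nu m/N<1$, we conclude that $h_t\in\cL(nP)$.

(3) If $h$ has pole divisor $nNP_N$, then $h_0$ has pole divisor $nP$, because $v_{P_N}(x_N^th_t)\equiv-te\pmod N$. The converse is clear.
\end{proof}

\begin{proposition}\label{reglue}
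Suppose that $V(n)$ is not flat. For every large $N$ prime to $p$ and to $|G|$, there is a pair $(F',P')$ with the same local data as $(F_N,P_N)$ such that $\ell(kP')\le\ell(kP_N)$ for all $k$, with strict inequality for $k=nN$.
\end{proposition}

\begin{proof}
Let $\nu\ge1$ be the least integer such that $V(n)$ is not stable under $D_x^{(\nu)}$, and take $N>\nu m$. By the Leibniz rule there is $h_0\in\cL(nP)$ with $D_x^{(\nu)}h_0\notin V(n)$. Let $V=K(x_N)V(n)$. If $K(z)=K(x_N)$, the chain rule expresses $D_z^{(i)}-(dx/dz)^iD_x^{(i)}$ as a $K(z)$-linear combination of the $D_x^{(l)}$ with $l<i$. Hence $V$ is stable under $D_z^{(i)}$ for $i<\nu$, and the class $\theta_z$ of $D_z^{(\nu)}h_0$ in $F_N/V$ is non-zero.

Let $\cE$ be the direct image of $\cO(nNP_N)$, and $\cQ$ its quotient by the subbundle with generic fiber $V$. By Lemma~\ref{base}(2), the global sections of $\cE$ and those of $\cE(\nu)$ both span $V$. So $\cQ$ is a sum of line bundles of degree less than $-\nu$, that is,
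\begin{equation}\label{negative}
H^0(\cQ(\nu))=0 .
\end{equation}
In particular the rational section $\theta_{x_N}$ of $\cQ$ has a pole at some place $Q$ of $K(x_N)$. Let $z=x_N-\alpha$ or $z=1/x_N$ be a prime element for $Q$. Then $\theta_z=(dx_N/dz)^\nu\theta_{x_N}$ also has a pole at $Q$. Choose $j\ge0$ so that the pole of $z^{j\nu}\theta_z$ at $Q$ has order between $1$ and $\nu$.

We now reglue the cover at $Q$ along $z\mapsto z+tz^j$. Let $L_N=L(x_N)$ and let $B=B_Q$ be formed for $L_N$. The operator
$$T=\sum_{i\ge0}(tz^j)^iD_z^{(i)}$$
is a $G$-equivariant $K[[t]]$-algebra automorphism of $B[1/z][[t]]$. It is the identity modulo $t$ and restricts to an automorphism of $K[[z,t]]$. So $T^{-1}(B[[t]])$ is a finite free $K[[z,t]]$-algebra that reduces to $B$ modulo $t$.

For each $k$, consider the subsheaf of $L_N[t]/(t^k)$ on $\bP^1$ defined as follows: away from $Q$ the coefficients of a section $h$ are regular, and at $Q$ the coefficients of $Th$ lie in $B$. These are compatible locally free sheaves of algebras on the projective lines over the rings $K[t]/(t^k)$. By Grothendieck's existence theorem they come from a $G$-cover of $\bP^1$ over $K[[t]]$. This cover is a trivial deformation away from $Q$, and $T$ identifies its completion at $Q$ with $B[[t]]$. It is therefore smooth over $K[[t]]$, and these trivializations extend $P_N$ to a section of the degree $m$ quotient. The geometric generic fiber is a pair $(F',P')$ with the same local data as $(F_N,P_N)$. By semicontinuity, $\ell(kP')\le\ell(kP_N)$ for all $k$.

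Suppose that equality holds for $k=nN$. Then every section of $\cE$ lifts to the deformation. A lift of $h_0$ is a series $h=\sum h_kt^k$, where each $h_k\in F_N$ is a section of $\cE$ away from $Q$ and each coefficient
$$h_k+\sum_{i=1}^k z^{ij}D_z^{(i)}h_{k-i}$$
of $Th$ is a section of $\cE$ at $Q$. If $k<\nu$ and $h_0,\dots,h_{k-1}\in V$, then the class of $h_k$ is a global section of $\cQ$, and so $h_k\in V$. Hence $h_0,\dots,h_{\nu-1}\in V$. For $k=\nu$, the class of $h_\nu$ is regular away from $Q$ and has the same polar part at $Q$ as $-z^{j\nu}\theta_z$. It is thus a non-zero section of $\cQ(\nu)$, contrary to~\eqref{negative}. So the inequality is strict, and Lemma~\ref{special} gives the required pair over $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
We start from one pair with admissible data. Suppose that we have finitely many pairs with the same admissible local data and distinct semigroups. By Proposition~\ref{nonflat}, there is $N$ for which Proposition~\ref{reglue} applies to all of them. By Lemma~\ref{base}, the pairs $(F_N,P_N)$ again have the same admissible local data and distinct semigroups. Choose the one for which the sequence $(\ell(kP_N))_{k\ge0}$ is lexicographically smallest. Proposition~\ref{reglue} gives a pair with the same local data and a still smaller sequence. We have enlarged the set by one, and the theorem follows by induction.
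\end{proof}

\section{Examples of Semigroups in Non-Cyclic Extensions}

Theorem~\ref{converse} rules out a formula for all extensions with a given non-cyclic group, but particular extensions may still have an orthogonal basis. To recognize one, we use a global form of the usual discriminant test for reduced bases. Put
$$\delta(P|Q)=d(P|Q)-e(P|Q)+1\qquad\text{and}\qquad \sw(F/K(x))=\sum_P\delta(P|Q).$$
Recall that $\delta(P|Q)\ge0$, with equality exactly when $P|Q$ is tame.

\begin{lemma}\label{test}
Let $z_1,\dots,z_m$ be a basis of $F/K(x)$, and let $\omega_{iQ}\le w_Q(z_i)$ be numbers that vanish for almost all $Q$. If $-2\sum_{i,Q}\omega_{iQ}\le\sw(F/K(x))$, then the basis is orthogonal and $w_Q(z_i)=\omega_{iQ}$ for all $i$ and $Q$.
\end{lemma}

\begin{proof}
Fix $Q$. The powers $\pi_P^j$, $0\le j<e(P|Q)$, of prime elements form a basis $\{\eta_l\}$ of the product of the completions of $F$ above $Q$. It is orthogonal at $Q$, its discriminant has valuation $\sum_{P|Q}d(P|Q)$, and $2\sum_l w_Q(\eta_l)=\sum_{P|Q}(e(P|Q)-1)$. Write $z_i=\sum a_{il}\eta_l$. Then $v_Q(a_{il})\ge w_Q(z_i)-w_Q(\eta_l)$, and so
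\begin{equation}\label{hadamard}
v_Q(\det(a_{il}))\ge\sum_i w_Q(z_i)-\sum_l w_Q(\eta_l).
\end{equation}
Equivalently, $v_Q(\mathrm{disc}(z_1,\dots,z_m))-2\sum_i w_Q(z_i)\ge\sum_{P|Q}\delta(P|Q)$. Summing over $Q$ gives $-2\sum_{i,Q}w_Q(z_i)\ge\sw(F/K(x))$. The hypothesis now forces $w_Q(z_i)=\omega_{iQ}$ and equality in~\eqref{hadamard}. By Cramer's rule, the $(l,i)$ entry of the inverse matrix has valuation at least $w_Q(\eta_l)-w_Q(z_i)$. It follows that $v_Q(c_i)+w_Q(z_i)\ge w_Q(\sum c_jz_j)$ for every $i$, which is orthogonality.
\end{proof}

Let $A\in K(y)$ have degree $m$, and suppose that $K(y)/K(A)$ is separable and unramified outside the zeros and poles of $A$. For each zero of $A$, of order $e$, take the fractions $j/e$ with $0\le j<e$, and list them all as $\alpha_0\le\dots\le\alpha_{m-1}$. For each pole, of order $e$, take the fractions $j/e$ with $1\le j\le e$, and list them all as $\gamma_1\le\dots\le\gamma_m$. Put $\gamma_0=0$.

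\begin{theorem}\label{separated}
Let $f\in K(x)$ be non-constant and such that $A(y)=f(x)$ defines an extension $F/K(x)$ of degree $m$. Suppose that all zeros of $A$, or all zeros of $f$, have order prime to $p$, and that the same holds for the poles. Then $F/K(x)$ has an orthogonal basis $z_0,\dots,z_{m-1}$ with
$$w_Q(z_i)=\begin{cases}\alpha_i\,v_Q(f),&\text{if } v_Q(f)\ge0,\\ \gamma_i\,v_Q(f),&\text{if } v_Q(f)<0.\end{cases}$$
\end{theorem}

\begin{proof}
Let $Z_i$ and $W_i$ be the zero and the pole of $A$ that give $\alpha_i$ and $\gamma_i$. Take $z_i\in K(y)$ with divisor $Z_0+\dots+Z_{i-1}-W_1-\dots-W_i$. By the ordering, $v_Z(z_i)\ge\alpha_iv_Z(A)$ at every zero $Z$, with equality for $Z=Z_i$, and $v_W(z_i)\ge\gamma_iv_W(A)$ at every pole $W$. So the stated values $\omega_{iQ}$ are lower bounds for $w_Q(z_i)$.

Suppose that $\sum c_iz_i=0$ with $c_i\in K[A]$ not all divisible by $A$, and let $i$ be the least index with $A\nmid c_i$. At $Z_i$ the $i$-th term has smaller valuation than all the others, which is impossible. Hence the $z_i$ form a basis of $K(y)/K(A)$, and so of $F/K(x)$.

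Let $\kappa$ be the number of distinct zeros and poles of $A$. Adding the fractions gives $2\sum_{i<m}(\gamma_i-\alpha_i)=\kappa-2$, and the Hurwitz formula gives $\sw(K(y)/K(A))=\kappa-2$. Thus $-2\sum\omega_{iQ}=\deg f\cdot\sw(K(y)/K(A))$.

Let $R$ be a place of $K(y)$ that is wild over a place $R_0$ of $K(A)$. By hypothesis, $K(x)/K(A)$ is separable and tame over $R_0$. So for every place $P$ of $F$ over $R$, with restriction $Q$ to $K(x)$, both $P|R$ and $Q|R_0$ are tame. Transitivity of the different gives $\delta(P|Q)=\delta(P|R_0)=e(P|R)\,\delta(R|R_0)$. Since $[F:K(y)]=\deg f$, we obtain $\sw(F/K(x))\ge\deg f\cdot\sw(K(y)/K(A))$, and Lemma~\ref{test} applies.
\end{proof}

Taking $A=y^m$ gives all Kummer extensions, and taking a separable additive polynomial gives the fields of~\cite{Men,ZZ2}. The theorem also covers non-Galois extensions, for instance with $A=y^m+y^p$, where $m>p$ and $p\nmid m$.

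For the last example, let $K=\overline{\mathbb F}_q$ and let $\wp\in\fq[x]$ be monic and irreducible of degree $d$, with roots $\zeta_j=\zeta_0^{q^j}$ for $j\in\Z/d\Z$. Let $\theta$ generate the $\wp^n$-torsion of the Carlitz module $C_x(u)=xu+u^q$, and let $F=K(x,\theta)$. By~\cite{Hay}, the extension $F/K(x)$ has degree $m=q^{d(n-1)}(q^d-1)$. There is a totally ramified place $P_j$ over each $\zeta_j$, with different exponent $nm-q^{d(n-1)}$, and all other places are tame. The $\wp^n$-torsion points are integral over $K[x]$, vanish at the $P_j$, and have $w_{Q_\infty}\ge-1/(q-1)$.

Write an integer $0\le a<m$ in base $q$ as $a=\sum a_{j,k}q^{j+dk}$, where $0\le j<d$ and $0\le k<n$. Let $S(a)$ be the sum of its digits, and put $a^{(l)}=\sum a_{j+l,k}q^{j+dk}$, with $j+l$ read modulo $d$. The condition $a<m$ says that the digits $a_{j,n-1}$ are not all equal to $q-1$. So $a\mapsto a^{(l)}$ permutes $0,\dots,m-1$.

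\begin{theorem}\label{cyclotomic}
The extension $F/K(x)$ has an orthogonal basis $\{z_a\mid0\le a<m\}$ whose invariants in Proposition~\ref{formulas}, at the places $P_l$, are $d_a=\lceil S(a)/(q-1)\rceil$ and $\rho_{al}=a^{(l)}$. In particular,
$$G(P_l)=\{mj-a\mid 0<a<m,\ 1\le j<S(a)/(q-1)\}.$$
\end{theorem}

The basis is a form of the integral digit basis of Maurischat and Perkins~\cite{MP}; what we need is its orthogonality at all places. For $d=1$, holomorphic differentials of $F$ were constructed by Ward~\cite{W}.

\begin{proof}
Let $\psi\colon K[T]/(\wp(T)^n)\to F$ be the $K$-linear map with $\psi(T^i)=C_{x^i}(\theta)$. Let $\varepsilon_j$ be the idempotent belonging to $\zeta_j$, and put $y_{j,k}=\psi((T-\zeta_j)^k\varepsilon_j)$. Then $y_{j,n}=0$, and the identity $u^q=C_x(u)-xu$ gives
\begin{equation}\label{carlitz}
y_{j-1,k}^q=(\zeta_j-x)\,y_{j,k}+y_{j,k+1}.
\end{equation}
We claim that $v_{P_0}(y_{j,k})=q^{j+dk}$ for $0\le j<d$ and $0\le k<n$.

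The span of the $y_{j,n-1}$ contains $\psi(\wp^{n-1})\neq0$, so by~\eqref{carlitz} none of them is zero. Their valuations $v_j$ satisfy $v_j=qv_{j-1}$ for $0<j<d$ and $qv_{d-1}=m+v_0$. This proves the claim for $k=n-1$. Assume it for $k+1$. In~\eqref{carlitz} with $j=0$, the last term has valuation $q^{d(k+1)}\le m$, while $v_{P_0}((\zeta_0-x)y_{0,k})>m$. This gives the claim for $y_{d-1,k}$. For $j=d-1,\dots,1$ in turn, the first term on the right has the smaller valuation $q^{j+dk}$, which gives the claim for $y_{j-1,k}$.

Put $z_a=\prod y_{j,k}^{a_{j,k}}$. By the claim and by symmetry, $v_{P_l}(z_a)=a^{(l)}$, so the $z_a$ form a basis. They are integral over $K[x]$, and $w_{Q_\infty}(z_a)\ge-S(a)/(q-1)$. Finally,
$$2\sum_{a<m}\left(\frac{S(a)}{q-1}-\sum_l\frac{a^{(l)}}m\right)=d\,(nm-q^{d(n-1)})-d\,(m-1)=\sw(F/K(x)).$$
The result follows from Lemma~\ref{test} and Proposition~\ref{formulas}.
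\end{proof}

\begin{example}
Let $q=2$, $\wp=x^2+x+1$ and $n=2$. The Galois group is $\Z/3\Z\times(\Z/2\Z)^2$, so $m=12$, and the genus is $9$. The integers $3,5,6,9,10$ have digit sum $2$, and $7,11$ have digit sum $3$. Hence $G(P_0)=\{1,2,3,5,6,7,9,13,17\}$ and $H(P_0)=\langle4,10,11\rangle$.
\end{example}

\end{document}
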